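# Sharp lower bounds for multiplicative complements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A,B$ be infinite sets of positive integers such that every positive integer is a product $ab$ with $a\in A$ and $b\in B$. Let $M(x)$ and $m(x)$ be the larger and the smaller of their counting functions. Kocsis, Matolcsi, Sándor and Tőtős proved that $M(x)\log m(x)/x$ has lower limit greater than $1/2$ and upper limit $\infty$. We prove that it tends to infinity when $m(x)\le x^{1-\varepsilon}$, and also outside a set of logarithmic density zero. Both statements are best possible. We further prove the sharp inequality
$$\limsup_{x\to\infty} \frac{M(x)\sqrt{\log m(x)}}{x}\ge \frac1{\sqrt\pi},$$
which settles the first of the three problems posed by those authors. We also solve the other two.

## 1. Introduction

Write $\mathbb N=\{1,2,\dots\}$. For $S\subseteq\mathbb N$ and real $x$, let $S(x)=|S\cap[1,x]|$. The letters $p,q$ denote primes.

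We call $(A,B)$ a *pair* (of multiplicative complements) if $A,B\subseteq \mathbb N$ and $AB=\{ab:a\in A,\ b\in B\}=\mathbb N$. Then $1\in A\cap B$, and every prime lies in $A\cup B$. The pair is *infinite* if both sets are infinite. Put
$$M(x)=\max\{A(x),B(x)\},\qquad m(x)=\min\{A(x),B(x)\},\qquad R(x)=\frac{M(x)\log m(x)}{x}.$$

### Previous results

Pach and Sándor [7, Theorem 4] proved that every $S\subseteq\mathbb N$ with $SS=\mathbb N$ satisfies
$$\liminf_{x\to\infty}\frac{S(x)\log x}{x}>1.\tag{1.1}$$
Extending work of Raikov [8], Kocsis, Matolcsi, Sándor and Tőtős [5] proved that every pair satisfies
$$\limsup_{x\to\infty}\frac{M(x)\sqrt{\log x}}{x}\ge\frac1{\sqrt\pi},\tag{1.2}$$
and they constructed a pair with $A(x)\sim B(x)\sim x/\sqrt{\pi\log x}$.

The main theorem of their sequel [6, Theorem 4] states that every infinite pair satisfies
$$\liminf_{x\to\infty}R(x)>\tfrac12 .\tag{1.3}$$
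In particular $A(x)B(x)/x\to\infty$. The constant $1/2$ cannot be increased [5]. They also proved [6, Theorem 6] that
$$\limsup_{x\to\infty}R(x)=\infty .\tag{1.4}$$
They posed three problems in [6].

1. Is $\limsup M(x)\sqrt{\log m(x)}/x>0$ for every infinite pair?
2. Let $f(k)$ be the infimum of $\limsup A(x)/x$ over pairs with $|B|=k$. What is the order of magnitude of $f(k)$? They proved $1/\log k\ll f(k)\ll1/\log\log k$.
3. Let $\phi>0$ be increasing, with $\sum\phi(n)/n^2=\infty$. Must there be a pair with $A(x)=O(\phi(x))$ and $B(x)=o(x)$? They proved this under additional hypotheses on $\phi$.

To my knowledge these are the best previous results, and the three problems have remained open.

### New results

The *logarithmic density* of $E\subseteq[1,\infty)$ is the limit of $(\log X)^{-1}\int_{E\cap[1,X]}dx/x$ as $X\to\infty$. The upper logarithmic density is the corresponding upper limit.

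**Theorem 1.** *Let $(A,B)$ be an infinite pair.*

*(a) For every $\varepsilon\in(0,1)$, we have $R(x)\to\infty$ as $x\to\infty$ through values with $m(x)\le x^{1-\varepsilon}$.*

*(b) For every $C>0$, the set $\{x:R(x)\le C\}$ has logarithmic density zero.*

*(c) $\displaystyle\liminf_{x\to\infty}\frac{(A(x)+B(x))\log m(x)}{x}>1$.*

Part (c) contains (1.3), since $A(x)+B(x)\le 2M(x)$. Parts (a) and (b) replace the constant $1/2$ in (1.3) by $\infty$, except on a set of logarithmic density zero on which both counting functions are $x^{1-o(1)}$. Part (b) also contains (1.4).

**Theorem 2.** *Every infinite pair satisfies*
$$\limsup_{x\to\infty}\frac{M(x)\sqrt{\log m(x)}}{x}\ge\frac1{\sqrt\pi}.$$
*If equality holds, then*
$$\sum_{a\in A,\ a\le x}\frac1a\ \sim\sum_{b\in B,\ b\le x}\frac1b\ \sim\ 2\sqrt{\frac{\log x}{\pi}}.$$

This answers Problem 1 and strengthens both (1.2) and (1.4). The pair from [5] mentioned after (1.2) attains equality.

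**Theorem 3.** *There is an absolute constant $C_0$ with the following property. For every integer $k\ge2$ there is a set $A_k\subseteq\mathbb N$ such that $A_k\cdot\{1,\dots,k\}=\mathbb N$ and*
$$A_k(x)\le1+\frac{C_0x}{\log k}\qquad(x\ge1).$$

Together with the lower bound in [6], this gives $f(k)\asymp1/\log k$ and solves Problem 2.

The next theorem shows that Theorem 1 is optimal.

**Theorem 4.** *(a) Let $\delta>0$, and let $\varepsilon(x)>0$ tend to $0$. There are an infinite pair and a sequence $x_j\to\infty$ with*
$$B(x_j)\le x_j^{1-\varepsilon(x_j)},\qquad A(x_j)+B(x_j)\le(1+\delta)\frac{x_j}{\log x_j}.$$

*(b) Let $\psi(t)\to\infty$. There is an infinite pair for which $m(x)\le\psi(x)$ and $R(x)\le\psi(m(x))$ both hold on a set of upper logarithmic density $1$.*

Thus $\varepsilon$ in Theorem 1(a) cannot be replaced by any function tending to zero, and the constant in 1(c) is sharp. There is no universal rate of divergence in 1(a) or 1(b). Also, $R(x')\le2R(x)$ for $x/2\le x'\le x$, so Theorem 4(a) shows that 1(b) fails for natural density.

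Finally, the answer to Problem 3 is negative.

**Theorem 5.** *There is a strictly increasing $\phi>0$ with $\phi(x)=o(x)$ and $\sum\phi(n)/n^2=\infty$ such that no pair satisfies both $A(x)=O(\phi(x))$ and $B(x)=o(x)$.*

### Standard tools

We use the prime number theorem, Bertrand's postulate, Mertens' estimates and the following facts.

**(T1)** Let $\Phi(x,y)$ count the positive integers up to $x$ with no prime factor $\le y$. There is an absolute constant $y_0$ such that
$$\Phi(x,y)\ge \frac{x}{4\log y}\qquad(y_0\le y\le x/8).$$
This follows from the estimate
$$\Phi(x,y)=\frac{x\,\omega(\log x/\log y)-y}{\log y}+O\Big(\frac x{\log^2y}\Big)\qquad(x\ge y\ge2),$$
where Buchstab's function $\omega$ is at least $1/2$; see [9, Chapter III.6].

**(T2)** (Halberstam and Richert [3]; see also [9, Chapter III.3].) If $g$ is completely multiplicative and $0\le g(p)\le3/2$ for all $p$, then
$$\sum_{n\le x}g(n)\ll\frac{x}{\log x}\exp\Big(\sum_{p\le x}\frac{g(p)}p\Big)\qquad(x\ge2),$$
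with an absolute implied constant.

**(T3)** (Karamata; see [9, Chapter II.7].) If $S\subseteq\mathbb N$ and $\sum_{n\in S}n^{-1-s}\sim s^{-1/2}$ as $s\to0^+$, then $\sum_{n\in S,\,n\le x}1/n\sim\sqrt{\log x}/\Gamma(3/2)$.

**(T4)** (Erdős [2].) The natural density of the integers having a divisor in $(y,2y]$ tends to $0$ as $y\to\infty$.

## 2. Proof of Theorem 1(a) and (c)

We use two devices from [6]: sifting out the largest prime factors of the elements of $B$, and multiplying by primes that are missing from $B$.

**Proof of (a).** By symmetry, it suffices to assume that $X=\{x:B(x)\le x^{1-\varepsilon}\}$ is unbounded and to show that $A(x)\log B(x)/x\to\infty$ along $X$.

As $x\to\infty$ in $X$, Mertens' estimate gives
$$\sum_{\substack{x^{1-\varepsilon/2}<p\le x\\ p\notin B}}\frac1p\ \ge\ -\log(1-\varepsilon/2)+o(1)-x^{-\varepsilon/2}.$$
The right side has a positive limit, so
$$\sum_{p\notin B}\frac1p=\infty.\tag{2.1}$$

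Fix $N\in\mathbb N$ and let $x\in X$. Let $Q$ consist of the primes up to $N$ together with the largest prime factor of each $b\in B\cap(1,x]$. Then $|Q|\le k$, where $k=B(x)+N$. Let $U$ be the set of positive integers with no prime factor in $Q$.

Write $p_i$ for the $i$th prime, and put $y=p_k$. The $j$th prime outside $Q$ is at most $p_{k+j}$. Map $p_{k+j}$ to that prime, for each $j\ge1$, and extend the map multiplicatively. This is an injection from the integers with no prime factor $\le y$ into $U$, and it increases no integer. Hence $U(t)\ge\Phi(t,y)$ for all $t$.

Let $p\le N$ be a prime outside $B$, and let $r\in U$ with $pr\le x$. We claim that $pr\in A$. Write $pr=ab$ with $a\in A$ and $b\in B$, and suppose that $b>1$. The largest prime factor of $b$ lies in $Q$ and divides $pr$, so it equals $p$. Every prime factor of $r$ exceeds $N\ge p$, so $b$ is coprime to $r$. Thus $b=p\notin B$, a contradiction. This proves the claim.

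These products $pr$ are distinct, so
$$A(x)\ge\sum_{p\le N,\ p\notin B}\Phi(x/p,y).$$
As $x\to\infty$ in $X$, we have $y\to\infty$, $y=o(x)$ and $\log y\sim\log B(x)$. By (T1),
$$\liminf_{x\to\infty,\ x\in X}\frac{A(x)\log B(x)}x\ge\frac14\sum_{p\le N,\ p\notin B}\frac1p .$$
Now let $N\to\infty$ and use (2.1). ∎

**Proof of (c).** Applying (1.1) to $A\cup B$ gives $\delta>0$ such that $A(x)+B(x)\ge(1+\delta)x/\log x$ for large $x$. Choose $\varepsilon>0$ with $(1+\delta)(1-\varepsilon)>1$.

For large $x$ with $m(x)>x^{1-\varepsilon}$, the quotient in (c) is at least $(1+\delta)(1-\varepsilon)$. Along the remaining $x$ it tends to infinity, by (a). ∎

## 3. Proof of Theorem 1(b)

We first show that, for almost all $x$, the constant in (1.1) can be replaced by $\infty$.

**Proposition 6.** *If $SS=\mathbb N$ and $C>0$, then $\{x\ge e:S(x)\le Cx/\log x\}$ has logarithmic density zero.*

**Proof.** For $K>0$ put
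$$G_K=\{j\in\mathbb N:S(e^j)\le Ke^j/j\}.$$
If $x\ge e$ and $S(x)\le Cx/\log x$, then $\lfloor\log x\rfloor\in G_{eC}$. Since $C$ is arbitrary, it suffices to show that $G=G_C$ has natural density zero.

Let $\nu(h)$ be the largest number of elements of $G$ among $h$ consecutive positive integers. The function $\nu$ is subadditive, so $\nu(h)/h$ tends to $\delta=\inf_h\nu(h)/h$. If $\delta=0$, we are done. Assume that $\delta>0$. We shall prove that $\sum_{j\in G}1/j<\infty$, which also implies that $G$ has density zero.

*Step 1: thickening $G$.* This is a standard argument; compare Hindman [4].

Fix $h$ with $\nu(h)\le\frac65\delta h$, and put $K=Ce^{2h}$. If $j\in G$, $0\le i\le2h$ and $j-i\ge1$, then $j-i\in G_K$, because $S(x)$ is nondecreasing.

For each $n$, choose an interval $I_n$ of $nh$ consecutive positive integers containing at least $\delta nh$ elements of $G$. Split it into $n$ blocks of length $h$. At least $5n/6$ of the blocks meet $G$, and a block immediately preceding such a block lies in $G_K$. Thus $|I_n\cap G_K|\ge(5n/6-1)h$. For every fixed integer $l\ge0$, it follows that
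$$\limsup_{n\to\infty}\frac{|\{j\in I_n:j+l\notin G_K\}|}{|I_n|}\le\frac16.\tag{3.1}$$

*Step 2: a summable weight.* Let $P_j$ be the set of primes in $(e^{j-1},e^j]$. There is $c_0>0$ such that $|P_j|\ge c_0e^j/j$ for all $j\ge1$.

Choose $j\in I_n$ uniformly at random, and then choose $r\in P_j$ uniformly at random. For $d\in\mathbb N$, put $l(d)=\lceil\log d\rceil$ and
$$w_n(d)=\Pr\big(dr\in S\ \text{ and }\ j+l(d)\in G_K\big).$$
Pass to a subsequence along which $w_n(d)$ converges for every $d$, and call the limit $w(d)$. We claim that
$$\sum_{d\ge1}\frac{w(d)}d\le\frac{eK}{c_0}.\tag{3.2}$$

Fix $N$. The quantity $\sum_{d\le N}w_n(d)/d$ is the sum of $1/(d\,|I_n|\,|P_j|)$ over the triples $(d,j,r)$ satisfying
$$d\le N,\qquad j\in I_n,\qquad r\in P_j,\qquad dr\in S,\qquad j+l(d)\in G_K.$$
The triples with $r\le N$ contribute at most $N^2/|I_n|$. Group the others according to $i=j+l(d)\in G_K$, which takes at most $|I_n|+l(N)$ values.

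For these triples, $dr$ determines the triple, since $r$ is its largest prime factor. Also $dr\in S\cap[1,e^i]$. So at most $Ke^i/i$ triples correspond to a given $i$. Each of them satisfies
$$d\,|P_j|\ge c_0de^j/j\ge c_0e^{i-1}/i.$$
Therefore
$$\sum_{d\le N}\frac{w_n(d)}d\le\frac{N^2}{|I_n|}+\frac{eK}{c_0}\cdot\frac{|I_n|+l(N)}{|I_n|}.$$
Letting $n\to\infty$ and then $N\to\infty$ proves (3.2).

*Step 3: products of two primes.* Let $D=\{d:w(d)\ge1/6\}$. By (3.2), $\sum_{d\in D}1/d<\infty$. We claim that
$$\text{if $p\ne q$ and $pq\notin S$, then one of $p,\ q,\ pq$ lies in $D$.}\tag{3.3}$$

For any prime $r$, write $pqr$ as a product of two elements of $S$. One factor has the form $dr$ with $d\mid pq$, and the other is $pq/d$. Since $pq\notin S$, we have $d\ne1$. So one of $pr,qr,pqr$ lies in $S$. By (3.1),
$$w(p)+w(q)+w(pq)\ge1-3\cdot\tfrac16=\tfrac12,$$
which proves (3.3).

*Step 4: conclusion.* Choose a finite set $T$ of primes outside $D$ with $\sum_{p\in T}1/p\ge C+2$. By the prime number theorem, for large $j$ there are at least $(C+1)e^j/j$ integers $pq\le e^j$ with $p\in T$ and $q>\max T$.

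If moreover $j\in G$, then at least $e^j/j$ of these integers lie outside $S$. By (3.3), each of those has $q\in D$ or $pq\in D$. Hence
$$(|T|+1)\,D(e^j)\ge e^j/j\qquad\text{for all large }j\in G.$$
Since $\sum_{j\ge1}D(e^j)e^{-j}\le2\sum_{d\in D}1/d<\infty$, we obtain $\sum_{j\in G}1/j<\infty$. ∎

**Proof of Theorem 1(b).** If $x$ is large and $R(x)\le C$, then $m(x)>\sqrt x$ by part (a). Hence
$$(A\cup B)(x)\le2M(x)\le\frac{4Cx}{\log x}.$$
Apply Proposition 6 to $S=A\cup B$. ∎

## 4. Proof of Theorem 2

In this section $a$ and $b$ run over $A$ and $B$ respectively. Put
$$L=\limsup_{x\to\infty}\frac{M(x)\sqrt{\log m(x)}}x,\qquad H(t)=\sum_{a\le e^t}\frac1a+\sum_{b\le e^t}\frac1b .$$

The difficulty is that a bound on $L$ allows one set to be much denser than $1/\sqrt{\log x}$ on long ranges where the other is sparse. The next lemma shows that such ranges give no gain in $H$.

**Lemma 7.** *If $L<c<1/\sqrt3$, then $H(t)\le4c\sqrt t+O(1)$ for $t\ge0$. The implied constant may depend on $A$, $B$ and $c$.*

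**Proof.** *Step 1: balanced points and gaps.* Choose $\eta\in(0,1)$ with $L<c\sqrt{1-\eta}$. Call $t$ *balanced* if $m(e^t)\ge e^{(1-\eta)t}$. Since $m$ is nondecreasing, for sufficiently large $t_0$ we have
$$M(x)\le\frac{cx}{\sqrt s}\qquad\text{whenever $s\ge t_0$ is balanced and $x\ge e^s$.}\tag{4.1}$$
We also take $t_0$ so large that $\pi(e^t)>2e^{(1-\eta)t}$ for $t\ge t_0$.

Consider the sets
$$V_A=\{t>t_0:A(e^t)<e^{(1-\eta)t}\},\qquad V_B=\{t>t_0:B(e^t)<e^{(1-\eta)t}\}.$$
They are open, because counting functions are nondecreasing and right-continuous. They are disjoint, because $A(x)+B(x)\ge\pi(x)$. Call the connected components of $V_A\cup V_B$ *gaps*. Each gap lies entirely in $V_A$ or entirely in $V_B$.

No gap is unbounded. Indeed, if $(u,\infty)\subseteq V_B$, say, then $\sum_b1/b<\infty$. Also $A(x)=o(x)$, since $L<\infty$ and $m(x)\to\infty$. Dominated convergence then gives $\lfloor x\rfloor\le\sum_bA(x/b)=o(x)$, which is absurd.

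We may therefore take $t_0$ to be balanced. Every gap is then a bounded interval $(u,v)$ with balanced endpoints. A bounded interval meets only finitely many gaps, because $m(e^t)$ is a step function.

*Step 2: a majorant for $H$.* For $t\ge t_0$ define
$$\rho(t)=\begin{cases}2c/\sqrt t&\text{if $t$ is balanced},\\ c/\sqrt u&\text{if $t$ lies in the gap $(u,v)$}.\end{cases}$$
By (4.1), $(A(e^t)+B(e^t))e^{-t}\le\rho(t)+e^{-\eta t}$. Partial summation gives
$$H(t)=\frac{A(e^t)+B(e^t)}{e^t}+\int_0^t\frac{A(e^s)+B(e^s)}{e^s}\,ds .$$
So, for a suitable constant $F_0$,
$$H(t)\le F(t):=F_0+\int_{t_0}^t\rho(s)\,ds\qquad(t\ge t_0).$$

Put $E(t)=F(t)-4c\sqrt t$. We must show that $E$ is bounded above. It is constant on every interval of balanced points. If $(u,v)$ is a gap and $1\le k\le\sqrt{v/u}$, then
$$E(k^2u)=E(u)+c\sqrt u\,(k-1)(k-3).\tag{4.2}$$
Call the gap *long* if $v>9u$, and *short* otherwise. On the closure of a short gap we have $E\le E(u)$. It therefore suffices to prove that there are only finitely many long gaps.

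*Step 3: the length of a gap.* Let $(u,v)$ be a gap, contained in $V_B$ say, and put $x=e^{u+v}$. If $ab\le x$ and $b\ge e^v$, then $a\le e^u$. Consequently
$$\lfloor x\rfloor\le\sum_{b\le e^u}A(x/b)+\sum_{a\le e^u}B(x/a)+x\sum_{e^u<b<e^v}\frac1b .$$
The arguments $x/b$ and $x/a$ in the first two sums are at least $e^v$, and $v$ is balanced. By (4.1), these two sums total at most $cxH(u)/\sqrt v$.

By partial summation and the definition of $V_B$, the last sum is at most $(1+1/\eta)e^{-\eta u}$. Since $3c^2<1$, every gap with $u$ sufficiently large therefore satisfies
$$3c^2\le\frac{cF(u)}{\sqrt v}.\tag{4.3}$$

*Step 4: contraction.* Put $\Delta(t)=E(t)/(c\sqrt t)$, so that $F(t)=c\sqrt t\,(4+\Delta(t))$. Consider a long gap satisfying (4.3), and let $k=\sqrt{v/u}>3$. Inequality (4.3) says that $3k\le4+\Delta(u)$. Thus
$$\Delta(u)>5\qquad\text{and}\qquad k-3\le\tfrac13\Delta(u).$$
By (4.2),
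$$\Delta(v)=\frac{\Delta(u)}k+\frac{k-1}{k}(k-3)\le\frac23\Delta(u).$$

Between the end of one long gap and the start of the next, there are only balanced intervals and short gaps. Crossing any of these does not increase $E$, so it does not increase $\max\{\Delta,0\}$ either.

If there were infinitely many long gaps, then $\max\{\Delta(u),0\}$ would tend to $0$ along their left endpoints. This contradicts $\Delta(u)>5$. ∎

**Proof of Theorem 2.** We finish with Raikov's Dirichlet series argument, as in [5]. Suppose that $L\le1/\sqrt\pi$. For $s>0$ put
$$\alpha(s)=\sum_a a^{-1-s},\qquad\beta(s)=\sum_b b^{-1-s}.$$
Since $\pi>3$, the interval $(L,1/\sqrt3)$ is nonempty. For each $c$ in it, Lemma 7 gives
$$\alpha(s)+\beta(s)=s\int_0^\infty H(t)e^{-st}\,dt\le2c\sqrt{\pi/s}+O(1).$$
Hence
$$\limsup_{s\to0^+}\sqrt s\,(\alpha(s)+\beta(s))\le2L\sqrt\pi\le2.$$

On the other hand, $AB=\mathbb N$ gives $\alpha(s)\beta(s)\ge\zeta(1+s)\ge1/s$, so $\sqrt s\,(\alpha(s)+\beta(s))\ge2$. Therefore $L=1/\sqrt\pi$, which proves the inequality.

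In this case $\sqrt s\,(\alpha+\beta)\to2$, and
$$s(\alpha-\beta)^2=s(\alpha+\beta)^2-4s\alpha\beta\le o(1).$$
Thus $\alpha(s)\sim\beta(s)\sim s^{-1/2}$, and (T3) gives the statement about equality. ∎

## 5. Proof of Theorem 3

For $z>1$, let $\mathcal R_z$ be the set of integers $n>1$ all of whose prime factors exceed $z$. Let $\Omega_z(n)$ be the number of prime factors of $n$ in $(z,z^2]$, counted with multiplicity. We claim that
$$\sum_{n\le x,\ n\in\mathcal R_z}(3/2)^{\Omega_z(n)}\ll\frac x{\log z}\qquad(x\ge1,\ z>1).\tag{5.1}$$

This is trivial if $z<\sqrt2$, since then $\Omega_z=0$. The sum is empty if $x<\max\{2,z\}$. In the remaining case, apply (T2) with $g(p)=0$ for $p\le z$, $g(p)=3/2$ for $z<p\le z^2$, and $g(p)=1$ for $p>z^2$. Mertens' estimate gives
$$\sum_{p\le x}\frac{g(p)}p\le\log\frac{\log x}{\log z}+O(1),$$
and (5.1) follows.

Put $z_j=k^{2^{-j}}$, so that $z_j^2=z_{j-1}$. Define
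$$\mathcal C_j=\{n\in\mathcal R_{z_j}:\Omega_{z_j}(n)>2j\},\qquad A_k=\{1\}\cup\mathcal R_{z_5}\cup\bigcup_{j\ge6}\mathcal C_j .$$
By (5.1),
$$A_k(x)-1\ll\frac{x}{\log k}\Big(2^5+\sum_{j\ge6}2^j(2/3)^{2j}\Big)\ll\frac x{\log k}.$$

Now let $n\in\mathbb N$. Let $J$ be the largest $j\ge6$ with $\Omega_{z_j}(n)>2j$, and put $J=5$ if there is no such $j$. Let $b$ be the largest divisor of $n$ composed of primes $\le z_J$.

The intervals $(z_j,z_{j-1}]$ with $j>J$ partition $(1,z_J]$, and $n$ has at most $2j$ prime factors in the $j$th of them. Hence
$$b\le\prod_{j\ge6}z_{j-1}^{2j}=k^{4\sum_{j\ge6}j2^{-j}}=k^{7/8}\le k .$$
If $J=5$, then $n/b\in\{1\}\cup\mathcal R_{z_5}$. If $J\ge6$, then $n/b\in\mathcal C_J$. In both cases $n\in A_k\cdot\{1,\dots,k\}$. ∎

## 6. Proof of Theorem 4

In this section, an interval used as a subset of $\mathbb N$ stands for the integers in it.

**Proof of (a).** We use a block construction in the spirit of [7] and [5]. By enlarging $\varepsilon(x)$, we may assume that $\varepsilon(x)\ge1/\sqrt{\log x}$. Then $x^{1-\varepsilon(x)}=o(x/\log x)$.

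We choose integers $1=x_0<x_1<\cdots$ inductively, each sufficiently large in terms of the previous ones. Put $y_j=x_j^{1-\varepsilon(x_j)}$. We require in particular that $y_j\ge\sqrt{x_j}$ and $y_j>x_{j-1}^4$. Let
$$B=\{1\}\cup\bigcup_{j\ge1}(x_{j-1},y_j].$$
We need the following observation.

$(*)$ *Let $y_j\le t\le x_j$. If $n\in(t^{3/4},t]$ has no prime factor exceeding $\sqrt t$, then $n=ab$ with $b\in B$ and $x_{j-1}<a\le t^{3/4}$.*

Indeed, $n$ has a divisor $b\in[t^{1/4},t^{1/2}]$. If no prime factor of $n$ lies in this range, multiply its prime factors one at a time until the product first reaches $t^{1/4}$. This range lies in $B$, and $x_{j-1}<t^{1/4}<n/b\le t^{3/4}$.

For $t\ge1$, let $W(t)\subseteq[1,t]$ be a set of least size with $W(t)B\supseteq[1,t]$. Put $\mu(t)=|W(t)|$ and $\mu(0)=0$. The function $\mu$ is nondecreasing, and $\mu(t)$ depends only on $\lfloor t\rfloor$ and $B\cap[1,t]$. Since $1\in W(x_{j-1})$,
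$$\mu(t)=\mu(x_{j-1})\qquad(x_{j-1}\le t\le y_j).\tag{6.1}$$

For $y_j\le t\le x_j$, the product of $B$ with the set
$$[1,t^{3/4}]\cup\{dp\le t:d\le x_{j-1}\}$$
contains $[1,t]$. By $(*)$, it suffices to check this for $n=dp\le t$ with $p>\sqrt t$. In that case $d<y_j$, so either $d\le x_{j-1}$ or $d\in B$. Hence
$$\mu(t)\ll \frac{x_{j-1}t}{\log t}\qquad(y_j\le t\le x_j).\tag{6.2}$$

Put
$$\kappa_j=\int_1^\infty\frac{\mu(\min\{t,x_j\})}{t^2}\,dt=\sum_{d\le x_j}\frac{\mu(d)-\mu(d-1)}d .$$
Then $\kappa_0=1$. By (6.1) and (6.2),
$$\kappa_j-\kappa_{j-1}\le\int_{y_j}^{x_j}\frac{\mu(t)}{t^2}\,dt+\frac{\mu(x_j)}{x_j}\ll x_{j-1}\Big(\varepsilon(x_j)+\frac1{\log x_j}\Big).$$
We take $x_j$ so large that $\kappa_j-\kappa_{j-1}\le\delta2^{-j-1}$. Then $\kappa_j\le1+\delta/2$ for all $j$.

Define $A$ by $1\in A$ and
$$A\cap(x_{j-1},x_j]=(x_{j-1},x_j^{3/4}]\ \cup\bigcup_{\sqrt{x_j}<p\le x_j}p\,W(x_j/p).$$
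By $(*)$ and the definition of $W$, every $n\in(x_{j-1},x_j]$ lies in $AB$. So $(A,B)$ is an infinite pair.

For $p>\sqrt{x_j}$ we have $x_j/p\le y_j$. Thus (6.1) gives
$$A(x_j)\le x_j^{3/4}+\sum_{p\le x_j}\mu(\min\{x_j/p,x_{j-1}\})=x_j^{3/4}+\sum_{d\le x_{j-1}}(\mu(d)-\mu(d-1))\,\pi(x_j/d).$$
With the earlier choices fixed, the right side is $(\kappa_{j-1}+o(1))x_j/\log x_j$ as $x_j\to\infty$. Also $B(x_j)\le y_j=o(x_j/\log x_j)$. Both required inequalities therefore hold if $x_j$ is large enough. ∎

**Proof of (b).** Put $x_0=1$ and $1\in A\cap B$. Suppose that $A$ and $B$ have been defined up to the integer $N=x_{j-1}$. Choose an integer $k>N$ such that
$$\log k>C_0N\qquad\text{and}\qquad\psi(t)\ge(C_0+2)N\ \text{ for all }t\ge k-N.$$
The set $A_k$ of Theorem 3 then satisfies $A_k\cap[1,N]=\{1\}$.

Choose an integer $x_j$ so large that every $x\ge x_j^{1/j}$ satisfies $x\ge k^2$ and $\psi(x)\ge k$. Set
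$$B\cap(N,x_j]=(N,k],\qquad A\cap(N,x_j]=\big(\{1,\dots,N\}\cdot A_k\big)\cap(N,x_j].$$

Let $n\in(N,x_j]$, and write $n=ab$ with $a\in A_k$ and $b\le k$. If $b\le N$, then $n\in A$. If $b>N$, then $b\in B$, and $a\in A$ because $a=1$ or $N<a\le x_j$. So $(A,B)$ is a pair.

For $x_j^{1/j}\le x\le x_j$ we have $k-N\le B(x)\le k$ and $A(x)\ge\lfloor x\rfloor/k\ge k$. Hence $m(x)=B(x)\le\psi(x)$. Moreover
$$A(x)\le N+NA_k(x)\le\frac{(C_0+2)Nx}{\log k},$$
so $R(x)\le(C_0+2)N\le\psi(m(x))$.

Both sets are infinite, and the union of the intervals $[x_j^{1/j},x_j]$ has upper logarithmic density $1$. ∎

## 7. Proof of Theorem 5

We adapt Besicovitch's construction [1] of a set of multiples with small lower density.

Put $x_1=1$ and $I_j=[x_j,2^jx_j]$. Choose integers $x_l\ge4^lx_{l-1}$ for $l\ge2$ successively, so large that:

* the integers with a divisor in $I_l$ have natural density at most $2^{-l}$;
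* for each $2\le j<l$, at most $2^{1-j}x_l$ positive integers below $x_l$ have a divisor in $I_j$.

The first condition can be met by (T4), since $I_l$ is covered by $l+1$ intervals $(y,2y]$ with $y\ge x_l/2$. The second can be met because the first holds at the earlier indices.

Define
$$\phi(x)=\sqrt x+x_j/j\qquad(x_j\le x<x_{j+1}).$$
This function is strictly increasing and is $o(x)$. Also $\sum_{x_j\le n<2x_j}\phi(n)/n^2\ge1/(4j)$, so $\sum\phi(n)/n^2=\infty$.

Let $(A,B)$ be a pair with $A(x)=O(\phi(x))$. Then $A(t)\ll\sqrt t+x_j$ for $t<x_{j+1}$, and partial summation gives
$$\sum_{\substack{a\in A\\2^jx_j<a<x_{j+1}}}\frac1a\ll(2^jx_j)^{-1/2}+2^{-j}.$$
So the set $A'=A\setminus\bigcup_jI_j$ has a convergent reciprocal sum. Fix $J\ge4$ with $\sum_{a\in A',\,a\ge x_J}1/a\le1/4$.

For $l>J$, the number of $n<x_l$ with a divisor in $A\cap[x_J,\infty)$ is at most
$$\frac{x_l}4+\sum_{J\le j<l}2^{1-j}x_l\le\frac{x_l}2 .$$
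Every other $n<x_l$ has the form $ab$ with $a<x_J$ and $b\in B$. Therefore $x_JB(x_l)\ge x_l/2-1$ for all $l>J$, so $B(x)$ is not $o(x)$. ∎
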